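\documentclass{amsart}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmu}{\,d\mu}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title[Decay of Correlations for Slowed-Down Attractors]{A Short Proof of Sharp Decay of Correlations for Slowed-Down Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burgos proved polynomial upper and lower bounds on correlations for the SRB measure of a hyperbolic attractor that has been slowed down near a fixed point. We give a short proof of both bounds. It starts from the same Young structure and the same general theorems on towers, and replaces the derivative estimates and the counting of orbits by one integral and a union bound. The two exponents we obtain are equal, and the lower bound needs no extra restriction on the parameters. In particular, we find the exact polynomial rate for the slowed-down Smale-Williams solenoid.
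\end{abstract}

\maketitle

\section{Introduction}

Katok \cite{K} introduced the \textit{slow-down procedure} in order to construct Bernoulli diffeomorphisms of surfaces. It turns a hyperbolic fixed point into a neutral one. Orbits linger near such a point, so one expects the rate of mixing to drop from exponential to polynomial. In the area preserving case this was confirmed by Pesin, Senti and Shahidi \cite{PSS}, using the Young tower built in \cite{PSZ}. Veconi \cite{V} treated smooth models of pseudo-Anosov maps.

The procedure can also be applied to a dissipative map $f$ with a hyperbolic attractor. Climenhaga, Dolgopyat and Pesin \cite{CDP} constructed a Sinai-Ruelle-Bowen (SRB) measure for the resulting map $g$. Zelerowicz \cite{Z} proved that this measure is unique and that $g$ is a Young diffeomorphism. Burgos \cite{Bu} then bounded the correlations of $g$ from above by a power of $n$ and, for part of the range of parameters, from below by a different power.

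We reprove the two theorems of Burgos in a sharp form. Let $\gamma$ and $\beta$ be the rates of expansion and contraction of $f$ at the fixed point, let $\alpha\in(0,1)$ be the order of the slow-down, and put
\begin{equation}\label{delta}
\delta:=\frac1\alpha\left(1+\frac\gamma\beta\right)>1.
\end{equation}

\begin{teor}
If $f$ satisfies (A1)--(A5) of Section \ref{setting} and the slow-down neighborhood is small, then the correlations of H\"older observables under the SRB measure of $g$ are $O(n^{-(\delta-1)})$.
\end{teor}

\begin{teor}
Under the same hypotheses, and for all $\alpha\in(0,1)$ and $\beta>\gamma$, the correlations of a subclass of the H\"older observables are of exact order $n^{-(\delta-1)}$.
\end{teor}

As in \cite{PSS} and \cite{Bu}, the general theory of towers reduces both statements to estimating the tail of the return time to one element $P$ of a Markov partition. That estimate is the substance of \cite{Bu}. It is obtained there by bounding the expansion of unstable curves in the slow-down region from both sides, multiplying these bounds along an itinerary, and counting itineraries. Assumption (A5) ensures that the expansion beats the count.

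Our observation is that Zelerowicz's construction accepts as a base \textit{any} element of the partition that is away from the fixed point. Applying it to all of them shows that, away from the fixed point, the SRB measure is uniformly comparable to length along unstable curves. After that no estimate of expansion is needed. One integral shows that an orbit lingers for time $n$ when it arrives within a distance of order $n^{-\delta}$ of the stable manifold of the fixed point. This has probability $O(n^{-\delta})$, whatever the past of the orbit. The number of excursions before returning to $P$ has an exponential tail, and a union bound finishes the proof.

The ingredients have precedents. Inducing first on the complement of the neutral region, and then on the base of a tower, is the scheme of Markarian \cite{M} and of Chernov and Zhang \cite{CZ} for billiards. Sharp forms of it appear in \cite{SV} and \cite{BMT}. Bruin and Terhesiu \cite{BT} computed passage times near a neutral saddle, with greater precision than we need, for almost Anosov maps of the two-torus. Obtaining the lower bound from orbits that follow the stable manifold of the fixed point is the idea used in \cite{PSS} and \cite{Bu}.

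Section \ref{defs} contains definitions, Section \ref{setting} the precise statements, and Section \ref{example} an example. The results that we quote are collected in Section \ref{props}. The whole proof is in Section \ref{proofs}.

\section{Definitions and Notations}\label{defs}

\subsection{Decay of correlations}
For a map $g$ preserving a probability measure $\mu$, the correlations of two observables are
$$C_n^\mu(h_1,h_2):=\int (h_1\circ g^n)\,h_2\dmu-\int h_1\dmu\int h_2\dmu .$$

\subsection{Markov partitions and Young diffeomorphisms}
Let $g$ be a $C^{1+\alpha}$ diffeomorphism with an attractor on which it is topologically conjugate to a mixing hyperbolic attractor with one-dimensional unstable manifolds. The conjugacy provides Markov partitions $\PP$ for $g$. In each element, every unstable fibre meets every stable fibre. We use two standard properties \cite[Chapter 3]{Bo}, the second of which comes from mixing.
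\begin{enumerate}
\item[(M1)] Points of one unstable fibre whose orbits avoid the boundary of $\PP$ have the same past itinerary. For $k\geq0$, the image under $g^k$ of a stable fibre through $x$ lies in an element containing $g^kx$.
\item[(M2)] There is $L\geq1$ such that the image under $g^L$ of any unstable fibre contains an unstable fibre of each element of $\PP$.
\end{enumerate}

For a set $R$, write $\tau_R(x):=\min\{k\geq1:g^kx\in R\}$. We denote length along curves by $\ell$. An element $R\in\PP$ is a \textit{Young base} if the first return map $G=g^{\tau_R}\colon R\to R$ makes $g$ a Young diffeomorphism (see \cite{Y1}, \cite{Z}). This means the following.
\begin{enumerate}
\item[(Y0)] The unstable fibres of $R$, called its \textit{unstable curves}, form a continuous family of $C^1$ arcs with lengths bounded above and below. The stable fibres lie in a continuous family of $C^1$ stable disks, uniformly transversal to these arcs.
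\item[(Y1)] Up to a set of zero length in each unstable curve $W$, the set $R$ splits into countably many unions $R_i$ of stable fibres, with $\tau_R$ constant on each $R_i$. The map $G$ sends stable disks through $R_i$ into stable disks, and sends $W\cap R_i$ onto an unstable curve.
\item[(Y2)] On the sets $R_i$, the map $G$ uniformly contracts stable disks and uniformly expands unstable curves.
\item[(Y3)] Let $J$ be the logarithm of the unstable Jacobian of $G$. There are $C>0$ and $\theta\in(0,1)$ such that $\abs{J(G^nx)-J(G^ny)}\leq C\theta^n$ for $x,y$ in one stable disk. Also $\abs{J(x)-J(y)}\leq C\theta^n$ for $x,y$ in one unstable curve, whenever $G^kx$ and $G^ky$ lie in a common $R_i$ for each $0\leq k\leq n$.
\item[(Y4)] The function $\tau_R$ is $\ell$-integrable on some unstable curve.
\end{enumerate}

\subsection{SRB measures}
An invariant probability measure is an \textit{SRB measure} if its Lyapunov exponents are nonzero and its conditional measures on local unstable manifolds are absolutely continuous. We write $\mu_W$ for the conditional probability measure of $\mu$ on an unstable curve $W$.

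\section{Setting and Main Results}\label{setting}

The setting is that of \cite{Bu}. Let $U$ be an open subset of a compact Riemannian manifold $M$ of dimension $d$, and let $\alpha\in(0,1)$. Let $f\colon U\to M$ be a $C^{1+\alpha}$ embedding with $\overline{f(U)}\subset U$, whose nonwandering set is the attractor $\Lambda=\bigcap_{n\geq0}\overline{f^n(U)}$. The hypotheses are:
\begin{enumerate}
\item[(A1)] $f$ is topologically transitive on $\Lambda$.
\item[(A2)] $\Lambda$ is uniformly hyperbolic.
\item[(A3)] The unstable bundle has dimension one.
\item[(A4)] A fixed point $p\in\Lambda$ has a neighborhood $V$ with coordinates $x=(u,v)\in\R\times\R^{d-1}$, centered at $p$, in which $f$ is the time-one map of $\dot x=Ax$. Here $A(u,v)=(\gamma u,-\beta v)$ and $\beta>\gamma>0$.
\item[(A5)] $f$ is sufficiently $C^1$-close to a map that expands all unstable vectors by one constant factor and whose SRB measure has maximal entropy.
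\end{enumerate}
A transitive hyperbolic attractor with a fixed point is topologically mixing.

Let $B_r$ be the open ball $\{\norm{x}<r\}$ in these coordinates, and take $0<r_0<r_1<1$ with $B_{r_1}\subset V$. Let $\psi$ be a function, $C^{1+\alpha}$ away from $0$, with $\psi(r)=r^\alpha$ for $r\leq r_0$, with $\psi'>0$ on $(0,r_1)$, and with $\psi(r)=1$ for $r\geq r_1$. The \textit{slow-down map} $g$ equals $f$ outside $V$, and on $V$ it is the time-one map of
\begin{equation}\label{ode}
\dot x=\psi(\norm{x})Ax .
\end{equation}
Denote by $\Lambda_g=\bigcap_{n\geq0}\overline{g^n(U)}$ its attractor, by $\mu$ its SRB measure, and by $\HH$ the class of real H\"older functions on $\Lambda_g$. Recall $\delta$ from \eqref{delta}.

\begin{teor}\label{upper}
Let $r_1$ be small enough. For all $h_1,h_2\in\HH$ there is $C>0$ such that
$$\abs{C_n^\mu(h_1,h_2)}\leq Cn^{-(\delta-1)}\qquad\text{for all }n\geq1.$$
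\end{teor}

\begin{teor}\label{lower}
Let $r_1$ be small enough. There are sets $Y_0\subset Y_1\subset\cdots$, with nonempty interior in $\Lambda_g$ and with $\mu(Y_k)\to1$, that have the following property. If $h_1,h_2\in\HH$ are supported in some $Y_k$ and $\int h_1\dmu\int h_2\dmu\neq0$, then there is $c>0$ such that
$$\abs{C_n^\mu(h_1,h_2)}\geq cn^{-(\delta-1)}\qquad\text{for all large }n.$$
\end{teor}

\textit{Remark:} The proofs in \cite{Bu} give the upper bound with the exponent $s_1$ below. They give the lower bound, also for large $n$, with the exponent $s_2$, provided that $\alpha<1/2$ and $\beta$ is large. Since
$$s_1=\frac1\alpha-1\;<\;\delta-1\;<\;\left(1+\frac1\alpha\right)\left(\frac{2\gamma}{\beta-\gamma}+2^{\alpha/2}\right)-2=s_2,$$
our statements contain both results.

\textit{Remark:} Our argument never uses (A5). We keep it so that the results of \cite{Z} are quoted under the same hypotheses as in \cite{Bu}.

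\section{Example: The Smale-Williams solenoid}\label{example}

Let $D\subset\mathbb C$ be the closed unit disk, and consider
$$f(t,z)=(mt,\lambda z+\eta e^{2\pi it}),\qquad (t,z)\in(\R/\mathbb Z)\times D.$$
Here $m\geq2$ is an integer, $\eta\in(0,1)$, and $0<\lambda<1/m$ is small enough for $f$ to embed the solid torus in its interior. Conditions (A1)--(A5) are checked in \cite[Section 4]{Bu}, with $\gamma=\log m$ and $\beta=\log(1/\lambda)$. The exact exponent for the slowed-down solenoid is therefore
$$\delta-1=\frac1\alpha\left(1+\frac{\log m}{\log(1/\lambda)}\right)-1 .$$
For $m=2$, $\lambda=1/4$ and $\eta=\alpha=1/2$ the rate is $n^{-2}$. In this case \cite{Bu} gives $O(n^{-1})$ and no lower bound.

\section{Properties of the map $g$}\label{props}

We quote two propositions. The proof in \cite{Bu} also starts from this material, and neither proposition gives a rate for the tail of a return time.

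\subsection{The Young structure}
The following is contained in \cite[Theorems 3.1, 3.3, 4.2, A, B and their proofs]{Z}, with the existence of $\mu$ coming from \cite{CDP}. We take it in the form recalled in \cite{Bu}.

\begin{prop}\label{structure}
Let $\rho,\eps>0$ with $B_\rho\subset V$. For all small enough $r_1$:
\begin{enumerate}
\item The map $g|_{\Lambda_g}$ is topologically conjugate to $f|_\Lambda$ and has a unique SRB measure $\mu$.
\item Over $\Lambda_g\smallsetminus\{p\}$ there is a continuous splitting $TM=E^u_g\oplus E^s_g$, tangent to the local unstable and stable manifolds of $g$.
\item There is a Markov partition of diameter less than $\eps$ in which each element $R$ disjoint from $B_\rho$ is a Young base.
\item For such an $R$, the return times have greatest common divisor $1$, and there is $K$ such that for all $i$, all $x,y\in R_i$ and $0\leq j\leq\tau_R(x)$,
$$d(g^jx,g^jy)\leq K\max\{d(x,y),d(Gx,Gy)\}.$$
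\end{enumerate}
\end{prop}

We use (3) for all these elements at once, so let us explain the word ``each''. The construction is carried out for a small element $R$ subject to one requirement: orbits must need at least $Q$ iterates to travel between $R$ and $B_{r_1}$, in either direction, where $Q$ is a large constant. Near $p$, one iterate changes $\norm{x}$ by a factor of at most $e^\beta$. So every element disjoint from $B_\rho$ meets the requirement once $r_1<e^{-\beta Q}\rho$. The same freedom is used in \cite{Bu} to make the base contain a prescribed point.

\subsection{Consequences of a Young structure}

\begin{prop}\label{tower}
Let $R$ be as in Proposition \ref{structure}(3).
\begin{enumerate}
\item The measure $\mu$ is ergodic and $\mu(R)>0$. There is $K\geq1$ such that $K^{-1}\ell\leq\mu_W\leq K\ell$ on almost every unstable curve $W$ of $R$.
\end{enumerate}
Suppose also that $\mu(R\cap\{\tau_R>n\})=O(n^{-a})$ for some $a>1$, and let $h_1,h_2\in\HH$.
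\begin{enumerate}
\item[(2)] We have $C_n^\mu(h_1,h_2)=O(n^{1-a})$.
\item[(3)] If $h_1$ and $h_2$ are supported in $\bigcup_{j=0}^kg^j(R)$ for some $k$, then
$$C_n^\mu(h_1,h_2)=\sum_{N>n}\mu(R\cap\{\tau_R>N\})\int h_1\dmu\int h_2\dmu+o(n^{1-a}).$$
\end{enumerate}
\end{prop}

Part (1) is Young's construction \cite[Theorem 1 and its proof]{Y1}. It produces a $G$-invariant measure with these density bounds, whose lift is an SRB measure and hence equals $\mu$. Since $\tau_R$ is a first return time, $\mu|_R$ is a multiple of the $G$-invariant measure. Part (2) is due to Young \cite{Y2}, and part (3) to Sarig \cite{S} and Gou\"ezel \cite{G}. For their invertible versions see \cite{MT}, \cite{SZ} and \cite[Section 7]{BMT}. Their hypotheses are supplied by Proposition \ref{structure}(4).

The support of $\mu$ contains an unstable curve, so it is all of $\Lambda_g$. Together with ergodicity, this implies that the boundary of a Markov partition is $\mu$-null, as in \cite[proof of Theorem 4.1]{Bo}. We ignore orbits that meet the boundary when computing measures.

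\section{Proof of Theorems \ref{upper} and \ref{lower}}\label{proofs}

Fix $\rho>0$ with $B_{4e^{2\beta}\rho}\subset V$ and $4e^{2\beta}\rho<1$, and put $b:=3e^\beta\rho$. Take $r_1<\rho$ and a partition $\PP$ from Proposition \ref{structure}, so fine that the elements meeting $B_b$ have diameter less than $\rho/4$ in our coordinates. Let $X$ be the union of the elements disjoint from $B_\rho$, so that
$$\Lambda_g\smallsetminus X\subset B_{2\rho}.$$
Choose any element $P\subset X$, and write $\tau:=\tau_P$ and $\sigma:=\tau_X$. The partition is finite, so Proposition \ref{tower}(1) gives one constant $K$ with
\begin{equation}\label{density}
K^{-1}\ell\leq\mu_W\leq K\ell\qquad\text{for almost every unstable curve }W\text{ in }X.
\end{equation}
Below, $C$ and $c$ denote positive constants that depend only on $g$ and $\PP$ and may change from line to line.

We first compute how long an orbit stays near $p$.

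\begin{lem}\label{passage}
There are $C,c>0$ such that the following hold for $x=(u,v)$ and $n\geq1$.
\begin{enumerate}
\item If $\norm{x}\geq\rho$ and $x,gx,\dots,g^nx\in B_b$, then $\abs{u}\leq Cn^{-\delta}$.
\item If $\norm{v}\leq\rho/2$ and $\abs{u}\leq cn^{-\delta}$, then $x,gx,\dots,g^nx\in B_\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are clear if $u=0$, so let $u\neq0$. The flow \eqref{ode} follows the orbit $e^{tA}x=(e^{\gamma t}u,e^{-\beta t}v)$ of the linear flow, and it goes from $x$ to $e^{TA}x$ in time
$$\int_0^T\frac{dt}{\psi(\norm{e^{tA}x})}.$$
The ratio $\psi(r)/r^\alpha$ is bounded above and below on $(0,1]$. Define $t_*\in\R$ by $\abs{u}e^{\gamma t_*}=\frac\rho2e^{-\beta t_*}$. Since $\alpha\beta/(\beta+\gamma)=1/\delta$,
\begin{equation}\label{tstar}
e^{\alpha\beta t_*}=\left(\frac{\rho}{2\abs{u}}\right)^{1/\delta}.
\end{equation}

(1) For $t\geq0$ we have $\norm{e^{tA}x}\geq\rho e^{-\beta t}$ and $\norm{e^{tA}x}\geq\abs{u}e^{\gamma t}$. Hence
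$$n\leq C\int_{-\infty}^{t_*}e^{\alpha\beta t}\,dt+C\int_{t_*}^\infty(\abs{u}e^{\gamma t})^{-\alpha}\,dt\leq Ce^{\alpha\beta t_*},$$
and \eqref{tstar} gives the claim.

(2) If $c$ is small then $t_*>0$. For $0\leq t\leq t_*$ both components of $e^{tA}x$ have norm at most $\frac\rho2e^{-\beta t}$, so $\norm{e^{tA}x}<\rho e^{-\beta t}$. The orbit therefore stays in $B_\rho$ for a time at least
$$C^{-1}\int_0^{t_*}e^{\alpha\beta t}\,dt=\frac{e^{\alpha\beta t_*}-1}{C\alpha\beta}.$$
By \eqref{tstar}, this exceeds $n$ if $c$ is small.
\end{proof}

\subsection{The tail of the return time from above}
The next lemma says that, whatever the past of a point of $X$, a long excursion is unlikely and a quick visit to $P$ has a definite probability. Recall $L$ from (M2).

\begin{lem}\label{onestep}
For almost every unstable curve $W$ in $X$ and all $t>0$,
$$\mu_W(\sigma>t)\leq Ct^{-\delta}\qquad\text{and}\qquad\mu_W(\tau\leq L)\geq c.$$
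\end{lem}

\begin{proof}
By \eqref{density} we may replace $\mu_W$ with length. By (M2), $g^LW$ contains an unstable curve of $P$. Its length is bounded below and $g^L$ is Lipschitz, so $\ell(W\cap g^{-L}P)\geq c$. This is the second bound.

It suffices to prove the first bound when $t=n$ is a large integer. If $x\in W$ and $\sigma(x)>n$, then $gx,\dots,g^nx\in B_{2\rho}$, and so $x\in B_{2e^\beta\rho}$. Thus $W$ lies in the compact set $Z:=\Lambda_g\cap\overline{B_b}\smallsetminus B_\rho$, and Lemma \ref{passage}(1) gives $\abs{u(x)}\leq Cn^{-\delta}$. It remains to show that
\begin{equation}\label{transv}
\ell(W\cap\{\abs{u}\leq\eps\})\leq C\eps\qquad\text{for }W\subset Z\text{ and small }\eps>0.
\end{equation}

This is transversality. Let $y\in Z$ have $u(y)=0$. Nearby points of its local stable manifold follow it towards $p$ without leaving the chart, so they also have $u=0$. Hence $E^s_g(y)=\ker du$, and $du\neq0$ on $E^u_g(y)$. By continuity of $E^u_g$ on $Z$, there is $\eps_0>0$, independent of $W$, such that $\abs{du/d\ell}\geq\eps_0$ on $W\cap\{\abs{u}<\eps_0\}$.

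Let $\eps<\eps_0/2$. Each component of $W\cap\{\abs{u}<\eps_0\}$ contributes at most $2\eps/\eps_0$ to the length in \eqref{transv}. A component that contributes is either all of $W$ or has length at least $c\eps_0$. So boundedly many contribute, and \eqref{transv} follows.
\end{proof}

\begin{lem}\label{tailupper}
For all $n\geq1$ we have $\mu(P\cap\{\tau>n\})\leq Cn^{-\delta}$.
\end{lem}

\begin{proof}
The first return map $F:=g^\sigma\colon X\to X$ is invertible and preserves $\mu|_X$. Let $D_0:=P$ and $D_{j+1}:=F(D_j)\smallsetminus P$. Thus $D_j$ consists of the points of $X$ whose latest visit to $P$ took place $j$ steps of $F$ ago. Membership in $D_j$ depends only on the present element and the past itinerary, so by (M1) the set $D_j$ is a union of unstable curves, up to a null set. Integrating Lemma \ref{onestep} over these curves gives
\begin{equation}\label{cond}
\mu(D_j\cap\{\sigma>t\})\leq Ct^{-\delta}\mu(D_j),\qquad\mu(D_j\cap\{\tau>L\})\leq(1-c)\mu(D_j).
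\end{equation}
Since $F^{-L}D_{j+L}\subset D_j\cap\{\tau>L\}$, the second inequality shows that $\mu(D_j)\leq(1-c)^{\lfloor j/L\rfloor}$.

For $x\in P$, the time $\tau(x)$ is the sum of $\sigma(F^jx)$ over those $j\geq0$ for which $F^jx\in D_j$. Put $w_j:=\frac1{(j+1)(j+2)}$, so that $\sum_{j\geq0}w_j=1$. If $\tau(x)>n$, then $\sigma(F^jx)>w_jn$ for one of these $j$. By invariance of the measure and the first inequality in \eqref{cond},
$$\mu(P\cap\{\tau>n\})\leq\sum_{j\geq0}\mu(D_j\cap\{\sigma>w_jn\})\leq Cn^{-\delta}\sum_{j\geq0}w_j^{-\delta}(1-c)^{\lfloor j/L\rfloor}.$$
The last series converges.
\end{proof}

\subsection{The tail of the return time from below}

\begin{lem}\label{taillower}
For all $n\geq1$ we have $\mu(P\cap\{\tau>n\})\geq cn^{-\delta}$.
\end{lem}

\begin{proof}
Let $S$ be the stable fibre of $p$ in an element containing $p$. By (M1), $S$ and all its forward images lie in $B_{\rho/4}$, which forces $u=0$ on $S$. By (M2), every unstable curve $W$ of $P$ contains a point $z$ with $g^Lz\in S$.

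Since $g^L$ is Lipschitz, there is an arc of $W$ of length $cn^{-\delta}$, containing $z$, whose image under $g^L$ satisfies the hypothesis of Lemma \ref{passage}(2). As $P$ is disjoint from $B_\rho$, this arc lies in
$$E_n:=\{x\in P:g^kx\notin P\text{ for }L\leq k\leq L+n\}.$$
By \eqref{density}, $\mu(E_n)\geq cn^{-\delta}$. If $x\in E_n$ and $j$ is the last time before $L$ at which the orbit of $x$ is in $P$, then $g^jx\in P\cap\{\tau>n\}$. There are $L$ possible values of $j$, so $\mu(E_n)\leq L\,\mu(P\cap\{\tau>n\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{tailupper}, Proposition \ref{tower}(2) applies with $R=P$ and $a=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $Y_k:=\bigcup_{j=0}^kg^j(P)$. These sets contain the interior of $P$, and $\mu(Y_k)\to1$ by ergodicity. Apply Proposition \ref{tower}(3) with $R=P$ and $a=\delta$. By Lemma \ref{taillower}, the sum appearing there is at least $cn^{1-\delta}$. Therefore
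$$\abs{C_n^\mu(h_1,h_2)}\geq c\,n^{1-\delta}\left|\int h_1\dmu\int h_2\dmu\right|-o(n^{1-\delta}),$$
which proves the theorem.
\end{proof}

\end{document}
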